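\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[breaklinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\DN}{\mathrm{DN}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\dd}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dom}{\operatorname{Dom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the gluing formulae for heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the two formulae of Mnev and Wernli for the heat kernel on $M_1\cup_\gamma M_2$. It rests on Green's formula and one energy estimate, and it needs no assumption on the Dirichlet-to-Neumann operator.
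\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let a compact hypersurface $\gamma$ cut a Riemannian manifold $M$ into pieces $M_1$ and $M_2$. Mnev and Wernli \cite{MW} found two formulae that rebuild the heat kernel of $M$ from the pieces. Our aim is to give a simpler proof of both.

The proof in \cite{MW} starts from a gluing theorem for Green's functions \cite{KMW} and from the pseudodifferential theory of the Dirichlet-to-Neumann operator. The second formula is conditional on a norm bound for that operator. This bound is verified for metrics that are products near $\gamma$, using a gluing law for Dirichlet-to-Neumann operators, two nested collars, Schatten norms and short-time heat asymptotics \cite[Appendix C]{MW}.

We keep two ideas of \cite{MW}: take the Laplace transform in time, and compare $M$ with the cylinder $\gamma\times\RR$. None of the tools just listed is needed. We insert the explicit solution on the cylinder into the energy form of $M$. That solution is even in the normal coordinate, while the first-order deviation of the metric from a product is odd, so the leading error cancels. The resulting estimate holds for every smooth metric. It turns the second formula into the iteration of a Volterra equation, which also proves that the series converges.

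\subsection{Main Result}
The following is \cite[Theorem 1.1]{MW}, with the extra hypothesis of part (ii) removed and one sign corrected (Remark \ref{rem:sign}). Write $K$, $K^{(a)}$, $K^\gamma$ for the Dirichlet heat kernels of $M$, $M_a$, $\gamma$. Let $\DD=\DN^{(1)}+\DN^{(2)}$ be the sum of the Dirichlet-to-Neumann operators of $\Delta+m^2$ on the two pieces, and let $\LL^{-1}$ be the inverse Laplace transform from $m^2$ to $t$.

\begin{thm}\label{thm:main}
Let $M=M_1\cup_\gamma M_2$ be a Riemannian manifold, possibly with boundary, where the hypersurface $\gamma$ is compact and does not meet $\dd M$. Let $x\in M_a$, $y\in M_b$ with $a,b\in\{1,2\}$, and let $t>0$.
\begin{enumerate}[(i)]
\item One has
\begin{multline}\label{eq:I}
K(x,y|t)=\delta_{ab}K^{(a)}(x,y|t)+\int_{t_0+t_1+t_2=t,\ t_i>0}dt_0dt_1\int_{\gamma\times\gamma}du\,dv\\
\dd^n_uK^{(a)}(x,u|t_0)\,\LL^{-1}[\DD^{-1}(u,v)](t_1)\,\dd^n_vK^{(b)}(v,y|t_2).
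\end{multline}
\item Without any further assumption, one has
\begin{multline}\label{eq:II}
K(x,y|t)=\delta_{ab}K^{(a)}(x,y|t)\\
+\sum_{k\geq0}(-1)^k\int_{\sum_{i=0}^{2k+2}t_i=t,\ t_i>0}\prod_{i=0}^{2k+1}dt_i\int_{\gamma^{2k+2}}\prod_{i=0}^{2k+1}du_i\;\dd^n_{u_0}K^{(a)}(x,u_0|t_0)\\
\cdot\prod_{i=0}^{k-1}\left(\frac{K^\gamma(u_{2i},u_{2i+1}|t_{2i+1})}{\sqrt{4\pi t_{2i+1}}}\,K'(u_{2i+1},u_{2i+2}|t_{2i+2})\right)\\
\cdot\frac{K^\gamma(u_{2k},u_{2k+1}|t_{2k+1})}{\sqrt{4\pi t_{2k+1}}}\,\dd^n_{u_{2k+1}}K^{(b)}(u_{2k+1},y|t_{2k+2}),
\end{multline}
where $K'$ is the kernel of $\LL^{-1}[\DD-2\sqrt{\Delta^\gamma+m^2}]$, namely
\begin{equation}\label{eq:Kprime}
K'(u,v|t)=\frac{K^\gamma(u,v|t)}{\sqrt\pi\,t^{3/2}}-\dd^n_u\dd^n_v\big(K^{(1)}+K^{(2)}\big)(u,v|t).
\end{equation}
\end{enumerate}
The integrals over $\gamma$ are performed first, and the time integrals then converge absolutely. The $k$-th term of \eqref{eq:II} has modulus at most $C^{k+1}/k!$, with $C$ locally uniform in $t$ and in the interior points $x,y$.
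\end{thm}

The hypothesis that we have dropped is in fact always satisfied, in particular for product metrics; see Remark \ref{rem:assumption}.

\begin{remark}\label{rem:sign}
In \cite[Section 4.2]{MW}, $K'$ is introduced as the same inverse Laplace transform, but its explicit expression is printed as the negative of \eqref{eq:Kprime}. The example in Section \ref{sec:example} shows that \eqref{eq:II} fails with that sign.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes notation and recalls textbook facts. Section \ref{sec:estimate} contains the energy estimate. Theorem \ref{thm:main} is deduced in Section \ref{sec:gluing}, and Section \ref{sec:example} checks the sign.

\subsection{Conventions}
Metrics are smooth, and $M$ need not be compact, complete or connected. Laplacians are non-negative. The derivative $\dd^n$ on $\gamma$ points out of the piece on which it is taken. We put $s=m^2$. The pairing $\langle\cdot,\cdot\rangle$ is the \emph{bilinear} $L^2$ pairing, and $\top$ denotes the transpose. Constants $c,C>0$ never depend on $s$.

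We take $x,y$ in $M^\circ=M\setminus(\gamma\cup\dd M)$. On $\dd M$ both sides of the formulae vanish. On $\gamma$ the integrands vanish identically, so the formulae are to be read as limits from $M^\circ$; these exist by continuity of $K$ and $K^{(a)}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Laplace transform}
The parameter $s$ ranges over
\[
\Sigma=\{s\in\CC:\ |s|>1/2,\ |\arg s|<3\pi/4\}.
\]
Multiplying by $e^{-\ii(\arg s)/2}$ and taking real parts shows that
\begin{equation}\label{eq:sector}
|\alpha+s\beta|\geq c\,(\alpha+|s|\beta)\qquad(\alpha,\beta\geq0).
\end{equation}
Let $\Lambda\subset\Sigma$ be the union of the rays $1+\tau e^{\pm3\pi\ii/4}$, $\tau\geq0$, oriented upwards. For a holomorphic, polynomially bounded function $\Phi$ on $\Sigma$ with values in a Banach space, set
\[
\LL^{-1}[\Phi](t)=\frac1{2\pi\ii}\int_\Lambda e^{st}\Phi(s)\,ds\qquad(t>0).
\]
Then $\LL^{-1}[s\Phi]=\dd_t\LL^{-1}[\Phi]$, and Hankel's formula for the Gamma function reads
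\begin{equation}\label{eq:Hankel}
\LL^{-1}[(s+\omega)^{-\alpha}](t)=t^{\alpha-1}e^{-\omega t}/\Gamma(\alpha)\qquad(\omega\geq0,\ \alpha\in\RR).
\end{equation}
The next lemma is classical; compare \cite[Section 2.6]{ABHN}.

\begin{lemma}\label{lem:Laplace}
If $\|\Phi(s)\|\leq C|s|^{-1/2}$, then $\|\LL^{-1}[\Phi](t)\|\leq C'e^tt^{-1/2}$, and the Laplace transform of $\LL^{-1}[\Phi]$ equals $\Phi$ for $\re s>1$. On such functions $\LL^{-1}$ takes products to convolutions.
\end{lemma}
\begin{proof}
On $\Lambda$ we have $|e^{st}|=e^{t-\tau t/\sqrt2}$ and $|s|\geq\tau/\sqrt2$, which gives the bound. By the theorems of Fubini and Cauchy, the Laplace transform is $\frac1{2\pi\ii}\int_\Lambda\frac{\Phi(z)}{s-z}\,dz=\Phi(s)$. The last claim follows from the injectivity of the Laplace transform.
\end{proof}

\subsection{Dirichlet heat kernels and Green's formula}
Let $H$ and $H_0$ be the $H^1$-closures of $C_c^\infty(M\setminus\dd M)$ and $C_c^\infty(M^\circ)$. Let $\Delta$ and $\Delta_0$ be the Friedrichs Laplacians with these form domains. Their heat kernels are $K$ and $K_0$, where $K_0=\delta_{ab}K^{(a)}$ on $M_a\times M_b$. By \eqref{eq:sector}, \eqref{eq:Hankel} and the spectral theorem, the resolvents
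\[
G=(\Delta+s)^{-1}\colon H'\to H,\qquad G_0=(\Delta_0+s)^{-1}\colon L^2(M)\to\Dom\Delta_0
\]
are holomorphic and uniformly bounded on $\Sigma$, with $\LL^{-1}[G]=e^{-t\Delta}$ and $\LL^{-1}[G_0]=e^{-t\Delta_0}$. Here $H'\supset L^2(M)$ is the dual of $H$. Put
\[
Tw=w|_\gamma,\qquad Nw=\dd^n(w|_{M_1})+\dd^n(w|_{M_2}).
\]
We use the following standard facts; see \cite[Sections 5.5, 6.3]{Evans} and \cite[Chapter 7]{Grigoryan}.
\begin{enumerate}[(a)]
\item The trace $T\colon H\to L^2(\gamma)$ is bounded, with kernel $H_0$.
\item Each $w\in\Dom\Delta_0$ is $H^2$ up to $\gamma$ from either side, and smooth up to $\gamma$ if $(\Delta_0+s)w$ is. The map $N\colon\Dom\Delta_0\to L^2(\gamma)$ is bounded.
\item The heat kernels are symmetric, non-negative, and smooth up to $\gamma$ for $t>0$. The $L^2(\gamma)$-valued function
\[
p_x(t)=NK_0(x,\cdot\,|t)=\dd^nK^{(a)}(x,\cdot\,|t)\qquad(x\in M_a)
\]
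extends continuously to $(x,t)\in M^\circ\times[0,\infty)$.\footnote{For completeness, let $f\in L^2(\gamma)$ and $\psi\in C_c^\infty(M^\circ)$. By (b), $\int\psi(x)\langle p_x(t),f\rangle dx=\langle Ne^{-t\Delta_0}\psi,f\rangle$ tends to $\langle N\psi,f\rangle=0$ as $t\to0$. So $\langle p_x(t),f\rangle$, extended by zero to $t\leq0$, is a distributional solution of the heat equation on $M^\circ\times\RR$, and is therefore smooth. A weakly smooth function is norm continuous.}
\end{enumerate}

Define the symmetric bilinear forms
\[
q_a(w,v)=\int_{M_a}(\nabla w\cdot\nabla v+s\,wv),\qquad q=q_1+q_2.
\]
Suppose that $w\in H$ is $H^2$ up to $\gamma$ from either side, and that $(\Delta+s)w=\psi$ on $M^\circ$ with $\psi\in L^2$. Integration by parts gives Green's formula
\begin{equation}\label{eq:Green}
q(w,v)=\langle\psi,v\rangle+\langle Nw,Tv\rangle
\end{equation}
for $v\in C_c^\infty(M\setminus\dd M)$, and then for all $v\in H$ by density. Equivalently,
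\begin{equation}\label{eq:rep}
w=G\psi+GT^\top Nw.
\end{equation}

\subsection{Dirichlet-to-Neumann operator}
Given $f\in C^\infty(\gamma)$, choose an extension $\tilde f\in C_c^\infty(M\setminus\dd M)$ and set
\begin{equation}\label{eq:phi}
\phi_f=\tilde f-G_0(\Delta+s)\tilde f.
\end{equation}
This is the unique element of $H$ with trace $f$ that solves $(\Delta+s)\phi=0$ on $M^\circ$.\footnote{It is also the solution given by the Poisson integral, which is the one used in \cite{MW}. Indeed, applying \eqref{eq:Green} to $\phi_f$ and $G_0\psi$ in both orders gives $\langle\phi_f,\psi\rangle=-\langle f,NG_0\psi\rangle$.} By definition, $\DN^{(a)}f=\dd^n(\phi_f|_{M_a})$ and $\DD f=N\phi_f$. Integration by parts on $M_a$ gives
\begin{equation}\label{eq:energy}
q_a(\phi_f,v)=0\quad(v\in H_0),\qquad
\langle\DN^{(a)}f,h\rangle=q_a(\phi_f,\tilde h)=q_a(\phi_f,\phi_h)
\end{equation}
for $f,h\in C^\infty(\gamma)$. In particular, $\DN^{(a)}$ is symmetric for $\langle\cdot,\cdot\rangle$.

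\section{The bulk dependence of the Dirichlet-to-Neumann operator}\label{sec:estimate}
Let $B=\sqrt{\Delta^\gamma+s}$, with the principal branch. Following \cite{MW}, write $A=2B$ and $\DD'=\DD-A$.

\begin{proposition}\label{prop:estimate}
For $s\in\Sigma$, in the operator norm of $L^2(\gamma)$,
\[
\|\DN^{(a)}-B\|\leq C,\qquad\|\DD'\|\leq C|s|^{-1/2}.
\]
\end{proposition}

\begin{proof}
Use the signed distance $r$ to identify a neighborhood of $\gamma$ with a collar in the cylinder $Z=\gamma\times\RR$. The metric of $M$ becomes $dr^2+g_r$, with volume form $\rho\,du\,dr$. The integrand of $q(w,v)$ with respect to $du\,dr$ is
\[
\rho\,\dd_rw\,\dd_rv+\rho g_r^{-1}(d_\gamma w,d_\gamma v)+s\rho\,wv.
\]
Freezing the coefficients $\rho$ and $\rho g_r^{-1}$ at $r=0$ gives the corresponding form $q_Z$ of the product metric. Fix an even cutoff $\chi(r)$, compactly supported in the collar and equal to $1$ near $r=0$. Write $e(w)=|\nabla w|^2+|s||w|^2$. The two metrics give comparable values of $e(w)$ on the support of $\chi$.

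For $f\in C^\infty(\gamma)$ put
\[
F=e^{-|r|B}f,\qquad I_j=\int_Z|r|^je(F)\quad(j=1,2).
\]
On each half of $Z$ the function $F$ solves the Helmholtz equation, and each half contributes $\langle Bf,f\rangle$ to $q_Z(F,F)$. Since $|s|>1/2$, we have $e(\chi F)\leq Ce(F)$.

Let $f_k$ be the coefficients of $f$ in an orthonormal eigenbasis of $\Delta^\gamma$, with eigenvalues $\omega_k$, and let $\mu_k=\sqrt{\omega_k+s}$. Then $\re\mu_k\geq c|\mu_k|$, and $|\mu_k|^2\geq c(\omega_k+|s|)$ by \eqref{eq:sector}. Parseval's identity gives
\begin{equation}\label{eq:moments}
I_j\leq C\sum_k|f_k|^2|\mu_k|^2\int_0^\infty r^je^{-c|\mu_k|r}dr\leq C|s|^{(1-j)/2}\|f\|^2.
\end{equation}

\emph{Step 1: $\chi F$ is close to $\phi_f$.} Let $v\in H_0$. Since $\chi v$ vanishes on $\gamma$, we have $q_Z(F,\chi v)=0$. Hence
\[
q(\chi F,v)=(q-q_Z)(\chi F,v)+\int_Z\chi'\,(F\,\dd_rv-v\,\dd_rF).
\]
Both $\chi'$ and the coefficients of $q-q_Z$ are $O(|r|)$. By Cauchy--Schwarz,
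\[
|q(\chi F,v)|\leq CI_2^{1/2}\Big(\int_Me(v)\Big)^{1/2}.
\]
Let $w=\chi F-\phi_f\in H_0$ and take $v=\bar w$. By \eqref{eq:energy} and \eqref{eq:sector}, the left side is $|q(w,\bar w)|\geq c\int_Me(w)$. Thus $\int_Me(w)\leq CI_2$. Using \eqref{eq:energy} again,
\begin{equation}\label{eq:step1}
\langle\DN^{(a)}f,f\rangle=q_a(\chi F,\chi F)-q_a(w,w)=q_a(\chi F,\chi F)+O(I_2).
\end{equation}

\emph{Step 2: the energy of $\chi F$.} Freezing the coefficients changes $q_a(\chi F,\chi F)$ by $O(I_1)$. Removing $\chi$ then changes it by $O(I_2)$, because $\chi=1$ near $r=0$. So
\[
q_a(\chi F,\chi F)=\langle Bf,f\rangle+O(I_1+I_2).
\]
In the sum $q(\chi F,\chi F)$ only the even parts in $r$ of the coefficients contribute, because $\chi F$ is even. These even parts differ from their values at $r=0$ by $O(r^2)$. Freezing now costs only $O(I_2)$, and
\[
q(\chi F,\chi F)=2\langle Bf,f\rangle+O(I_2).
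\]

Together with \eqref{eq:moments} and \eqref{eq:step1}, this gives
\[
|\langle(\DN^{(a)}-B)f,f\rangle|\leq C\|f\|^2,\qquad|\langle\DD'f,f\rangle|\leq C|s|^{-1/2}\|f\|^2.
\]
Both operators are symmetric, so polarization yields the norm bounds.
\end{proof}

\begin{remark}\label{rem:assumption}
Assumption 1 of \cite{MW} asks that, for every $\delta>0$, one has $\|\DN^{(a)}-B\|<\delta|m|$ once $\re m^2$ is large. It follows at once from the first bound. This recovers the product case \cite[Lemma 3.3]{MW} and proves \cite[Conjecture 3.5]{MW} for compact $\gamma$.
\end{remark}

\begin{remark}
Testing the energy form on exponentially decaying approximate solutions is a familiar device for boundary determination in the Calder\'on problem \cite{Brown,NT}. For real $s$, a uniform comparison of the \emph{eigenvalues} of $\DN^{(a)}$ and $B$ was obtained in \cite[Theorem 4.2]{GKLP}. On compact manifolds, the cancellation between the two sides can also be seen in the parameter-dependent symbol calculus of \cite{BFK,KL}.
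\end{remark}

\section{Gluing formulae}\label{sec:gluing}

\subsection{Gluing formula I}
From now on we regard $\DD=A+\DD'$ as an operator $H^1(\gamma)\to L^2(\gamma)$. Let $S=TGT^\top$. This is a holomorphic, uniformly bounded family of symmetric operators on $L^2(\gamma)$.

\begin{lemma}\label{lem:inverse}
The operator $\DD$ is invertible with inverse $S$. Moreover, $\|S\|\leq C|s|^{-1/2}$ and
\begin{equation}\label{eq:Dyson}
S=A^{-1}-S\,\DD'A^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Take $w=\phi_f$ in \eqref{eq:rep} and apply $T$. This gives $f=S\DD f$ for smooth $f$, hence for $f\in H^1(\gamma)$. So $S(1+\DD'A^{-1})=A^{-1}$, which is \eqref{eq:Dyson}. The bound on $S$ follows because $\|A^{-1}\|\leq C|s|^{-1/2}$. Since $A^{-1}$ is injective and compact, $1+\DD'A^{-1}$ is injective, and is invertible by the Fredholm alternative. Hence so is $\DD=(1+\DD'A^{-1})A$.
\end{proof}

The operator
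\[
\kappa(t):=\LL^{-1}[\DD^{-1}](t)=Te^{-t\Delta}T^\top
\]
has kernel $K(u,v|t)\geq0$. By Lemma \ref{lem:Laplace} and Tonelli's theorem, the Laplace transform of this kernel is the kernel of $\DD^{-1}$. Thus $\LL^{-1}[\DD^{-1}(u,v)](t)$ is the kernel of $\kappa(t)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\psi_1,\psi_2\in C_c^\infty(M^\circ)$ and $h_i=NG_0\psi_i$. Formula \eqref{eq:rep} with $w=G_0\psi_i$ reads $(G-G_0)\psi_i=-GT^\top h_i$. Applying $T$ gives $TG\psi_i=-Sh_i$. Therefore
\begin{equation}\label{eq:Krein}
\langle\psi_1,(G-G_0)\psi_2\rangle=-\langle TG\psi_1,h_2\rangle=\langle h_1,Sh_2\rangle.
\end{equation}
Since $\psi_i\in\Dom\Delta_0$, we have $\|h_i\|\leq C|s|^{-1}$. Also $\LL^{-1}[h_i](t)=\int\psi_i(x)p_x(t)\,dx$. Applying Lemma \ref{lem:Laplace} to \eqref{eq:Krein} shows that
\begin{equation}\label{eq:Ishort}
(K-K_0)(x,y|t)=\int_{t_0+t_1+t_2=t,\ t_i>0}\big\langle p_x(t_0),\kappa(t_1)p_y(t_2)\big\rangle\,dt_0dt_1
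\end{equation}
after integration against $\psi_1(x)\psi_2(y)$. By (c) and the bound $\|\kappa(t)\|\leq Ce^tt^{-1/2}$, the right side converges absolutely and is continuous in $x,y$. So \eqref{eq:Ishort} holds pointwise, and this is \eqref{eq:I}.
\end{proof}

\begin{remark}
The identity $\DD^{-1}=TGT^\top$ is well known \cite{Carron}; see also \cite[Appendix B]{MW}. Equation \eqref{eq:Krein} is a Krein resolvent formula, and a general treatment of such formulae by quadratic forms is given in \cite{Post}. Formulae like \eqref{eq:Ishort} appear in physics as the path decomposition expansion \cite{AK}.
\end{remark}

\subsection{Expressions for $\LL^{-1}[A^{-1}]$ and $\LL^{-1}[\DD']$}
On each eigenfunction of $\Delta^\gamma$, formula \eqref{eq:Hankel} with $\alpha=\pm\frac12$ gives
\begin{equation}\label{eq:cylinder}
\kappa^\gamma(t):=\LL^{-1}[A^{-1}](t)=\frac{e^{-t\Delta^\gamma}}{\sqrt{4\pi t}},\qquad
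\LL^{-1}[A](t)=-\frac{e^{-t\Delta^\gamma}}{\sqrt\pi\,t^{3/2}}.
\end{equation}

\begin{lemma}\label{lem:Kprime}
The family $\DD'$ is holomorphic on $\Sigma$, and $K'(t):=\LL^{-1}[\DD'](t)$ has the kernel \eqref{eq:Kprime}.
\end{lemma}
\begin{proof}
Let $f$ be an eigenfunction of $\Delta^\gamma$. Since $\tilde f$ is smooth across $\gamma$, we have $N\tilde f=0$, and \eqref{eq:phi} gives $\DD f=-NG_0(\Delta+s)\tilde f$. So $\DD'f$ is holomorphic. These $f$ span a dense subspace and $\DD'$ is uniformly bounded, so $\DD'$ is holomorphic. Moreover,
\[
\LL^{-1}[\DD f](t)=N\big(\Delta_0e^{-t\Delta_0}\tilde f-e^{-t\Delta_0}\Delta\tilde f\big).
\]
Put $k_x=K_0(x,\cdot\,|t)\in\Dom\Delta_0$. By \eqref{eq:Green}, the value at $x$ of the function in parentheses is
\[
\langle\Delta_0k_x,\tilde f\rangle-\langle k_x,\Delta\tilde f\rangle=-\langle Nk_x,f\rangle.
\]
Applying $N$ in the variable $x$ yields
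\[
\LL^{-1}[\DD f](t)(u)=-\int_\gamma\dd^n_u\dd^n_v\big(K^{(1)}+K^{(2)}\big)(u,v|t)\,f(v)\,dv.
\]
Now subtract $\LL^{-1}[Af]$, given by \eqref{eq:cylinder}, and use density.
\end{proof}

\subsection{Gluing formula II}
\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Each of $S$, $A^{-1}$ and $\DD'$ has norm $O(|s|^{-1/2})$. By Lemma \ref{lem:Laplace}, each of $\kappa$, $\kappa^\gamma$ and $K'$ has norm at most $Ce^t/\sqrt{\pi t}$, and \eqref{eq:Dyson} becomes the Volterra equation
\[
\kappa=\kappa^\gamma-\kappa*K'*\kappa^\gamma,
\]
where $*$ is convolution in $t$. Iterating it $n$ times gives
\begin{equation}\label{eq:iterate}
\kappa=\sum_{k=0}^{n-1}(-1)^k\kappa^\gamma*(K'*\kappa^\gamma)^{*k}+(-1)^n\kappa*(K'*\kappa^\gamma)^{*n}.
\end{equation}
By Euler's beta integral, the convolution of $2k+1$ copies of $Ce^t/\sqrt{\pi t}$ equals
\[
C^{2k+1}e^t\,t^{k-1/2}/\Gamma(k+\tfrac12).
\]
This bounds the $k$-th term of \eqref{eq:iterate}, even with norms taken inside the integrals. For $k=n$ it bounds the remainder.

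Insert \eqref{eq:iterate} into \eqref{eq:Ishort}. By (c), $p_x$ and $p_y$ are bounded on $[0,t]$, locally uniformly in $x,y$. With a new constant $C$, the $k$-th term therefore contributes at most $C^{k+1}/k!$, and the remainder at most $C^{n+1}/n!$. Let $n\to\infty$. Writing out the kernels by \eqref{eq:cylinder} and Lemma \ref{lem:Kprime} gives \eqref{eq:II}.
\end{proof}

\section{Example: gluing an interval and a ray}\label{sec:example}
Take $M_1=[-L,0]$, $M_2=[0,\infty)$ and $x,y>0$. Put $E(z)=(4\pi t)^{-1/2}e^{-z^2/4t}$, whose Laplace transform is $e^{-m|z|}/2m$. The method of images gives
\[
\dd^n\dd^nK^{(1)}=-2\sum_{j\in\mathbb Z}E''(2jL),\qquad\dd^n\dd^nK^{(2)}=-2E''(0)=\frac1{2\sqrt\pi\,t^{3/2}}.
\]
So \eqref{eq:Kprime} is $K'=4\sum_{j\geq1}E''(2jL)$. Its Laplace transform is $2m\theta$, where $\theta=(e^{2mL}-1)^{-1}$. The transform of $p_x$ is $-e^{-mx}$. For large $m$, the series in \eqref{eq:II} thus has Laplace transform
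\[
\frac{e^{-m(x+y)}}{2m}\sum_{k\geq0}(-\theta)^k=\frac{e^{-m(x+y)}-e^{-m(x+y+2L)}}{2m}.
\]
This agrees with $K-K^{(2)}=E(x+y)-E(x+y+2L)$. Reversing the sign of $K'$ would replace the sum $(1+\theta)^{-1}$ by $(1-\theta)^{-1}$, and the identity would fail.

\end{document}
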